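\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\partial}
\newcommand{\dd}{{\rm d}}
\newcommand{\Conf}{{\rm Conf}}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Sol}{\mathcal{S}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\allowdisplaybreaks

\title{Frobenius manifolds with vanishing\\ genus-2 G-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B. Dubrovin, S. Liu and Y. Zhang conjectured, and X. Liu and X. Wang proved, that the
genus-2 G-function vanishes for ADE singularities and for $\mathbb{P}^1$ orbifolds of ADE type.
We prove the converse: no other irreducible semisimple Frobenius manifold has this property.
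We also show that two of the three sufficient conditions of Liu and Wang form a necessary and
sufficient condition. Their genus-1 condition alone is necessary and sufficient in every
dimension except 12.
\end{abstract}

Dubrovin, Liu and Zhang \cite{DLZ} split the genus-2 potential of a semisimple Frobenius manifold as
\[ F_2=F_2'+G^{(2)}. \]
Here $F_2'$ is a universal sum over dual graphs, written in flat coordinates with genus-0 and genus-1
correlation functions. The remainder $G^{(2)}$, the {\bf genus-2 G-function}, is given by a long formula
in canonical coordinates. Its vanishing means that the graph sum computes all genus-2 descendant
invariants.

The main conjecture of \cite{DLZ} states that $G^{(2)}=0$ for two families. The first consists of the
Frobenius manifolds of ADE singularities. The second consists of the quantum cohomologies of the
$\mathbb{P}^1$ orbifolds of ADE type, that is, of $\mathbb{P}^1_{o_1,o_2,o_3}$ with $\sum_j 1/o_j>1$.
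The conjecture was proved for $A_n$ singularities by Fu, Liu, Zhang and Zhou \cite{FLZZ}, and in full by
Liu and Wang \cite{LW1,LW2}. One may ask whether there are further examples. In dimension two this was
answered in \cite[Lemma 3.21]{DLZ}, and we know of no earlier answer in higher dimensions. We settle the
question in all dimensions. Frobenius manifolds are called {\it equivalent} if they agree up to analytic
continuation and a constant factor in the metric.

\begin{thm}\label{thm:class}
The genus-2 G-function of a semisimple Frobenius manifold vanishes if and only if each irreducible factor
is equivalent to the Frobenius manifold of an ADE singularity or of a $\mathbb{P}^1$ orbifold of ADE type.
\end{thm}

The ``if'' part is the theorem of Liu and Wang. They deduced it from a general criterion
\cite[Theorem 0.2]{LW2}, which has three hypotheses. Let $F$ be the genus-0 primary potential, $G$ the
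genus-1 primary potential, $\eta$ the metric, $e$ the unit, and $t$ the flat coordinate with
$\dd t=\eta(e,\cdot)$. With Greek indices referring to flat coordinates, the hypotheses read as follows.
\begin{itemize}
\item[(C1)] The function $O=\sum\eta^{\alpha\alpha'}\eta^{\beta\beta'}
\p_\alpha\p_{\alpha'}\p_\beta\p_{\beta'}F$ is constant.
\item[(C2)] $\dd G=C\,\dd t$ for a constant $C$.
\item[(C3)] The genus-2 invariants with only primary insertions, and those with one $\tau_1$ insertion and
otherwise primary insertions, are zero.
\end{itemize}
We show that (C2) almost determines the manifold by itself. Write $G_i^{(2)}$ for the coefficient of
$u_{xx}^i$ in $G^{(2)}$ (see Appendix~\ref{sec:G2}).

\begin{thm}\label{thm:main}
Let $M$ be an irreducible semisimple Frobenius manifold of dimension $N$ satisfying (C2). Assume at least
one of the following:
\[ \mbox{\rm (a) } N\neq12,\qquad \mbox{\rm (b) } C\neq0,\qquad \mbox{\rm (c) (C1) holds},\qquad
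\mbox{\rm (d) } G_i^{(2)}=0 \mbox{ for all } i. \]
Then $M$ is equivalent to the Frobenius manifold of an ADE singularity if $C=0$, and to that of a
$\mathbb{P}^1$ orbifold of ADE type if $C\neq0$.
\end{thm}

The hypotheses are local. No polynomiality, positivity or integrality is assumed. In particular, for
$N\ne12$ the ADE singularities are characterized among irreducible manifolds by $\dd G=0$. The criterion
of Liu and Wang now takes a sharp form.

\begin{cor}\label{cor:crit}
Conditions (C1) and (C2) imply $G^{(2)}=0$ for every semisimple Frobenius manifold. For an irreducible
one, $G^{(2)}=0$ is equivalent to (C1) and (C2) together, and if $N\neq12$ it is equivalent to (C2) alone.
For $N=12$ there are irreducible examples with $\dd G=0$ and $G^{(2)}\neq0$.
\end{cor}

The proof of Theorem~\ref{thm:main} first shows that the rotation coefficients have no movable poles.
A rescaling argument of the kind introduced by Zalcman \cite{Z} then shows that they are algebraic. Only
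three types of behaviour are possible when two canonical coordinates collide, and this determines the
monodromy.

Several steps have precedents. Hertling \cite{H} proved that $G$ extends across a caustic of type
$I_2(m)$ exactly when $m=3$. Strachan \cite{Str} treated logarithmic caustics and noticed that $G$ is
invariant under Dubrovin's inversion when $N=12$. These works start from a given local model, whereas we
have to derive one. Classification through braid orbits of monodromy data goes back to Cecotti and Vafa
\cite{CV}, Dubrovin \cite{D1}, and Dubrovin and Mazzocco \cite{DM}. Finite orbits in higher rank were
studied by Stefanov \cite{Ste}.

Section~\ref{sec:prel} fixes notation and states the results that we quote. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:pfmain}. Theorem~\ref{thm:class} and Corollary~\ref{cor:crit} are deduced in
Section~\ref{sec:pfclass}. The appendix records the parts of $G^{(2)}$ that we use.

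\section{Preliminaries}\label{sec:prel}

Frobenius manifolds are complex analytic, with flat unit $e$ and Euler field $E$. The charge $d$ is defined
by $\mathcal{L}_E\eta=(2-d)\eta$. For formal theories see Remark~\ref{rem:formal}. General references for
this section are \cite{D1,D2}.

The canonical coordinates $u$ range over an open subset of $\Conf=\{u\in\C^N: u_i\neq u_j\mbox{ for }i\ne j\}$.
Put $\p_i=\p/\p u_i$. Then $e=\sum\p_i$, $E=\sum u_i\p_i$ and $\eta=\sum h_i^2\,\dd u_i^2$. The rotation
coefficients are $\gamma_{ij}=\gamma_{ji}=\p_jh_i/h_j$ for $i\neq j$, and $\gamma_{ii}=0$. For distinct
$i,j,k$ they satisfy
\begin{equation}\label{eq:gamma}
\p_k\gamma_{ij}=\gamma_{ik}\gamma_{kj},\qquad
(u_i-u_j)\p_i\gamma_{ij}=\sum_l(u_j-u_l)\gamma_{il}\gamma_{lj}-\gamma_{ij}.
\end{equation}
In particular $e\gamma=0$ and $E\gamma=-\gamma$. The vector $h$ solves the linear system
\begin{equation}\label{eq:psi}
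\p_k\psi_i=\gamma_{ik}\psi_k\quad(k\neq i),\qquad \p_i\psi_i=-\sum_k\gamma_{ik}\psi_k .
\end{equation}
Let $V$ be the skew-symmetric matrix $V_{ij}=(u_j-u_i)\gamma_{ij}$. The field $E$ acts on the solutions of
\eqref{eq:psi} by $E\psi=V\psi$. The eigenvalues $\mu$ of $V$ are therefore constant, and $Vh=-\frac d2h$.
Conversely, \eqref{eq:gamma} and \eqref{eq:psi} have a unique local solution for any initial values. It
defines a Frobenius manifold if the initial $h$ is an eigenvector of $V$ with no zero entry.

By \eqref{eq:gamma}, ``$i=j$ or $\gamma_{ij}\not\equiv0$'' is an equivalence relation. The manifold is the
product of one Frobenius manifold for each class, and these are its {\it irreducible factors}. It is thus
irreducible exactly when $\gamma_{ij}\not\equiv0$ for all $i\neq j$. Each factor contributes the eigenvalue
$-d/2$ to $V$.

Put
\[ H_i=\frac12\sum_k(u_i-u_k)\gamma_{ik}^2,\qquad L=\sum_k\log h_k,\qquad b_{ij}=\p_j\log h_i . \]
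For $i\neq j$ we have $b_{ij}=\gamma_{ij}h_j/h_i$, $\gamma_{ij}^2=b_{ij}b_{ji}$, and
$2\p_jH_i=\gamma_{ij}^2$. Hence $\omega=-2\sum H_i\,\dd u_i$ is closed. Also $\p_it=h_i^2$, and by
\cite{DZ}, \cite[Section 2.2]{DLZ} and \cite[Section 2.2]{LW1},
\begin{equation}\label{eq:GO}
\p_iG=H_i-\frac1{24}\p_iL,\qquad O=\sum_{i<j}\gamma_{ij}\frac{(h_i^2+h_j^2)^2}{h_i^3h_j^3}.
\end{equation}
Condition (C2) and its derivative in a direction $j\neq i$ become
\begin{align}
24H_i-\p_iL&=24Ch_i^2,\label{eq:C2}\\
12\gamma_{ij}^2-\p_i\p_jL&=48C\gamma_{ij}h_ih_j.\label{eq:C2d}
\end{align}
We have $\sum u_iH_i=-\frac14\tr V^2$ and $EL=-Nd/2$, so \eqref{eq:C2} gives
\begin{equation}\label{eq:var}
6\sum\mu^2=\frac{Nd}2+\chi,\qquad \chi:=-24C\,Et .
\end{equation}
Thus $\chi$ is constant. Since $\p_i(Et)=(1-d)h_i^2$, it follows that $C\neq0$ implies $d=1$.

Let $X$ be the universal cover of $\Conf$. Its deck group is the pure braid group $P_N$. We use the
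Painlev\'e property in the following form (\cite{Ma,Mi}; see \cite[Chapter VI, \S3]{Sa}).

\begin{thm}[Malgrange, Miwa]\label{thm:MM}
Every local solution $(\gamma,\psi)$ of \eqref{eq:gamma} and \eqref{eq:psi} extends meromorphically to $X$.
\end{thm}

Next we recall the monodromy data. Let $U={\rm diag}(u_1,\dots,u_N)$, and let $\Sol$ be the space of
solutions, near a base point, of the Fuchsian system
\begin{equation}\label{eq:Fuchs}
(U-\lambda)\p_\lambda\varphi=\big(\tfrac12+V\big)\varphi .
\end{equation}
The form $(\varphi,\varphi')=\varphi^T(U-\lambda)\varphi'$ is independent of $\lambda$ and nondegenerate on
$\Sol$. The exponents at $\lambda=u_i$ are $-\frac12,0,\dots,0$. Let $e_i$ be the $i$-th coordinate vector.
The local solution
\[ \alpha_i=\pm(u_i-\lambda)^{-1/2}\big(\sqrt2\,e_i+O(u_i-\lambda)\big) \]
has $(\alpha_i,\alpha_i)=2$. The local monodromy is the reflection $R_{\alpha_i}$, where
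$R_\alpha\varphi=\varphi-(\alpha,\varphi)\alpha$.

Choose non-crossing paths from a base point near infinity to the points $u_i$, and number the points in
the order of the paths. We obtain a {\it distinguished tuple} $(\alpha_1,\dots,\alpha_N)$ in $\Sol$, defined
up to signs, whose product $c=R_{\alpha_1}\cdots R_{\alpha_N}$ is the monodromy along a large circle. The
eigenvalues of $c$ are
\[ e^{2\pi\sqrt{-1}\,\theta},\qquad \theta=\mu+\tfrac12 . \]
The Gram matrix $A=((\alpha_i,\alpha_j))$ stays constant when $u$ and the paths are deformed continuously,
as long as $\gamma$ stays holomorphic. The other choices of paths give the orbit of the tuple under the braid
group. The generator $\sigma_i$ acts on positions $i,i+1$ by the {\it Hurwitz move}
$(\alpha,\beta)\mapsto(R_\alpha\beta,\alpha)$.

The following facts hold for any tuple of $n$ vectors of norm 2.
\begin{itemize}
\item Hurwitz moves preserve $c$. They can bring any subtuple to the front without changing it.
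\item The braid $\sigma_1^2$ applies $-R_{\alpha_1}R_{\alpha_2}$ to the first two vectors. The central full
twist $\Delta^2=(\sigma_1\cdots\sigma_{n-1})^n$ applies $-c$ to all vectors.
\item Write $A=S+S^T$ with $S$ upper unitriangular. The lattice $\Lambda=\bigoplus\Z\delta_i$ with Gram
matrix $A$ has its own reflections, whose product is $-S^{-1}S^T$. We denote it by $c$ too. Thus
$\det(1-c)=\det A$.
\item The form $\langle\delta_i,\delta_j\rangle=S_{ij}$ on $\Lambda$ remains upper unitriangular in all bases
obtained by Hurwitz moves and sign changes.
\end{itemize}
For a distinguished tuple, let $\iota:\Lambda\otimes\C\to\Sol$ send $\delta_i$ to $\alpha_i$, and put
$\iota^*\varphi=\sum(\alpha_i,\varphi)\delta_i$. The two versions of $c$ are $1-S^{-1}\iota^*\iota$ and
$1-\iota S^{-1}\iota^*$, so they have the same characteristic polynomial.

Finally we need three facts about a finite Weyl group $W$.
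\begin{itemize}
\item[(W1)] Let $w\in W$ have fixed space of codimension $\ell$. Every factorization of $w$ into reflections
is Hurwitz equivalent to one consisting of pairs of equal reflections followed by $\ell$ reflections in linearly
independent roots (\cite[Corollary 1.4]{LR}, with \cite[Lemmas 2 and 3]{C}).
\item[(W2)] All shortest reflection factorizations of a Coxeter element are Hurwitz equivalent
\cite[Proposition 1.6.1]{B}.
\item[(W3)] Let $W$ be irreducible with Coxeter number $h_W$. An eigenvalue of $w\in W$ has order at most
$h_W$. If the order $h_W$ occurs, then $w$ is a Coxeter element \cite{Sp}.
\end{itemize}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

If $N=1$, then $h_1$ is constant, $C=0$, and $M$ is of type $A_1$. We call $M$ {\it admissible} if $N\geq2$ and
the hypotheses of Theorem~\ref{thm:main} hold. Throughout this section $M$ is admissible.

\subsection{Absence of poles}

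This is the only step in which the alternatives (a)--(d) play a role.

\begin{lem}\label{lem:poles}
The functions $\gamma_{ij}$ and $h_i$ are holomorphic on $X$, and the $h_i$ have no zeros.
\end{lem}
{\bf Proof}:
Suppose that $\gamma$ has a pole along a divisor $D$. We work near a general point of $D$, with local equation
$f$. Put $p_i=\p_if|_D$ and $I=\{i:p_i\not\equiv0\}$. As $D$ is invariant under $e$ and $E$, we have
$\sum p_i=\sum u_ip_i=0$. Hence $|I|\geq3$. For $l\notin I$ the field $\p_l$ is tangent to $D$, so we may take
$f$ independent of these $u_l$.

Write $\omega=\dd(P+m\log f)$, with $m$ constant and $P$ meromorphic with poles only on $D$. Then
$\gamma_{ij}^2=-\p_i\p_j(P+m\log f)$. Let $i,j,k\in I$ be distinct. If $P$ had a pole of order $r>0$, the two
sides of $\p_k\gamma_{ij}=\gamma_{ik}\gamma_{kj}$ would have poles of orders $2+r/2$ and $2+r$. So $P$ is
holomorphic, and $m\neq0$ because $\gamma$ has a pole. Thus $\gamma_{ij}=c_{ij}/f+O(1)$, where
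\[ c_{ij}^2=mp_ip_j,\qquad -c_{ij}p_k=c_{ik}c_{kj}. \]
Squaring the second equation gives $m=1$. Fix $k\in I$ and a square root $a_k$ of $p_k$, and put
$a_i=-c_{ik}/a_k$ for the other $i\in I$. Then $a_i^2=p_i$ and $c_{ij}=-a_ia_j$ on $I$.

Let $(\psi_i)_{i\in I}$ be a nonzero meromorphic solution of $\p_k\psi_i=\gamma_{ik}\psi_k$ for $i\neq k$ in $I$.
Write its leading term as $(a_ix_i)_{i\in I}f^n$. Then $nx_i=-x_k$ whenever $i\neq k$. Since $|I|\geq3$, all $x_i$
are equal and $n=-1$.

For $l\notin I$, the vector $(\gamma_{il})_{i\in I}$ is a holomorphic solution, so it is zero. Irreducibility
therefore gives $I=\{1,\dots,N\}$. Applying the previous paragraph to $h$, we obtain the leading terms
\begin{equation}\label{eq:lead}
\gamma_{ij}\sim-\frac{a_ia_j}f,\qquad h_i\sim\frac{xa_i}f,\qquad H_i\sim-\frac{p_i}{2f},\qquad x\neq0 .
\end{equation}
The left side of \eqref{eq:C2} is $(N-12)p_i/f+O(1)$, while $h_i^2$ has a double pole. So $C=0$ and $N=12$, which
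excludes (a) and (b). By \eqref{eq:GO} and $\sum p_i=0$,
\[ O=-\frac f{x^2}\sum_{i<j}\frac{(p_i+p_j)^2}{p_ip_j}+O(f^2)=-\frac{N(N-2)}{x^2}f+O(f^2), \]
which excludes (c). Equation \eqref{eq:Gilead} of the appendix excludes (d).

Hence $\gamma$ is holomorphic on $X$. So is $h$, by \eqref{eq:psi}. Now \eqref{eq:C2} shows that $\dd L$ is
holomorphic, so $\prod h_i$ has no zeros. $\Box$

\subsection{Algebraicity}

Fix a closed polydisc $B\subset\Conf$ with centre $u^0$ and radius $r$. We use the maximum norm for vectors and
matrices.

\begin{lem}\label{lem:logder}
There is a constant $K$, depending only on $B$, with the following property. Let $0<\epsilon\leq1$, and let
$(\gamma,h)$ solve \eqref{eq:gamma} and \eqref{eq:psi} on a polydisc in $B$ with centre $p$ and radius $\epsilon$. If
$\epsilon|\gamma|\leq1$ and $h_i$ has no zero on this polydisc, then $\epsilon|b_{ij}(p)|\leq K$ for all $j$.
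\end{lem}
{\bf Proof}:
Regard $\epsilon$, $u_k$ and $\hat\gamma_{kl}=\epsilon\gamma_{kl}$ as independent variables. By \eqref{eq:gamma},
$\nabla=\epsilon\p_j$ defines a derivation of the Noetherian ring $R=\C[\epsilon,u,(u_k-u_l)^{-1},\hat\gamma]$. By
\eqref{eq:psi}, it acts on the free $R$-module with basis $h_1,\dots,h_N$. The submodule generated by all
$\nabla^kh_i$ is finitely generated. So there is a universal identity
$\nabla^mh_i=\sum_{k<m}r_k\nabla^kh_i$ with $r_k\in R$.

Consequently $y(z)=h_i(p+\epsilon ze_j)$ solves a monic linear equation of order $m$ on the unit disc, with
coefficients bounded in terms of $B$. Scale $y$ so that $(y,y',\dots,y^{(m-1)})(0)$ has norm 1. By Gronwall's
inequality these functions are uniformly bounded. They form a normal family, and no limit is identically zero.
By Hurwitz's theorem no limit vanishes at $0$. Hence $y'(0)/y(0)$ is uniformly bounded. $\Box$

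\begin{lem}\label{lem:alg}
The functions $\gamma_{ij}$, $b_{ij}$ and $h_i/h_j$ are algebraic in $u$. If $C\neq0$, so are the $h_i$.
\end{lem}
{\bf Proof}:
Consider all admissible germs at $u^0$, for all values of $C$ and $d$. By Lemma~\ref{lem:poles} they extend to
$B$, with $h_i$ nowhere zero. We claim that
\[ m=\max_{u\in B}\,(r-|u-u^0|)\,|\gamma(u)| \]
is bounded on this family.

Otherwise take a sequence with $m\to\infty$. Let the maximum be attained at $p$, and put
$\epsilon=1/|\gamma(p)|$, so that $\epsilon\to0$. Set $u=p+\epsilon z$, $\hat\gamma=\epsilon\gamma$ and
$\hat h=\epsilon\sqrt C\,h$. Then $|\hat\gamma|=1$ at $z=0$, and $|\hat\gamma|\leq2$ for $|z|\leq m/2$.
Lemma~\ref{lem:logder}, with radius $\epsilon/2$, gives $\epsilon|\p_iL|\leq2NK$ for $|z|\leq m/2-1$. On this set
\eqref{eq:C2} becomes
\begin{equation}\label{eq:resc}
\sum_k(u_i-u_k)\hat\gamma_{ik}^2=2\hat h_i^2+O(\epsilon),
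\end{equation}
so $\hat h$ is uniformly bounded too.

Pass to a subsequence along which $p$ converges in $B$ and $\hat\gamma,\hat h$ converge locally uniformly in
$z\in\C^N$. The limits are bounded entire functions, hence constants, and some $\hat\gamma_{ij}$ is nonzero. The
equations $\p_{z_i}\hat\gamma_{jk}=\hat\gamma_{ij}\hat\gamma_{ik}$ and $\p_{z_i}\hat h_j=\hat\gamma_{ij}\hat h_i$
show that in the limit $\hat\gamma_{ik}=0$ for $k\neq j$, and $\hat h_i=0$. Then \eqref{eq:resc} gives $u_i=u_j$ at
a point of $B$. This contradiction proves the claim.

By the claim and Lemma~\ref{lem:logder}, the numbers $\gamma_{ij}(u^0)$ and $b_{ij}(u^0)$ are bounded on the
family. Let $Z$ be the set of all initial data $(u,\gamma,h,C)$ of admissible germs. Every derivative of $\gamma$
and $h$ at the initial point is a regular function of the initial data. The conditions defining admissibility
are therefore algebraic, and $Z$ is constructible.

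Let $y$ be one of the regular functions $\gamma_{ij},b_{ij}$ on $Z$. By Chevalley's theorem, the image of
$(u,y):Z\to\Conf\times\C$ is constructible. Its fibres over $\Conf$ are bounded, hence finite. So the image lies in
an algebraic hypersurface, and $y$ is an algebraic function of $u$ on $M$. The remaining assertions follow from
$h_j/h_i=b_{ij}/\gamma_{ij}$ and \eqref{eq:C2}. $\Box$

\medskip
Choose a normal subgroup $\Gamma\subset P_N$ of finite index fixing all $\gamma_{ij}$ and $b_{ij}$. Each element of
$\Gamma$ multiplies the vector $h$ by a constant. The same holds for the function
\[ q=\exp(-24Ct),\qquad\mbox{which satisfies } Eq=\chi q . \]

\subsection{Behaviour at the walls}

Take a small polydisc around a general point of a hyperplane $u_i=u_j$, and remove the hyperplane. A connected
component of the preimage in $X$ is called a {\it wall} with labels $i,j$. To describe a wall we renumber so that
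its labels are $1,2$. We use the coordinates $s=u_1-u_2,u_2,\dots,u_N$, in which $\p_1=\p_s$.

Algebraic functions have convergent Puiseux expansions in $s$, and $\ord$ denotes the lowest exponent. The
derivations $\p_1+\p_2,\p_3,\dots,\p_N$ do not lower $\ord$. A {\it unit} is a Puiseux series of order $0$ with
nowhere vanishing leading coefficient. Limits and bounds at a wall refer to $s\to0$ with bounded argument.

\begin{lem}\label{lem:wall}
Each wall has an exponent $\nu\in\{0,\frac16,\frac12\}$ with the following properties, where $k\geq3$.
\begin{itemize}
\item[\rm(i)] $s^\nu h_1$, $s^\nu h_2$ and $h_k$ are units, and $V_{12}^2\to-\nu^2$.
\item[\rm(ii)] $\gamma_{1k}$ and $\gamma_{2k}$ have order $>-\frac12$. For every $i$, $\gamma_{ik}/(h_ih_k)$ is
bounded. If $\nu=0$, then $\gamma_{12}$ is bounded.
\item[\rm(iii)] If $\nu=\frac12$, then $C\neq0$ and $q/s^2$ is a unit. Otherwise $q$ is a unit.
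\item[\rm(iv)] For every solution $\psi$ of \eqref{eq:psi}, the functions $\xi_i=\psi_i/h_i$ are bounded. If
$\nu>0$, then $\xi_1-\xi_2\to0$.
\end{itemize}
\end{lem}
{\bf Proof}:
Integrating the closed algebraic form $\dd\log h_i$ gives $\log h_i=a_i\log s+P_i$, with $a_i\in\C$ and $P_i$ a
Puiseux series. Since $h_i/h_j$ is algebraic, $a_i-a_j\in\Q$ and $\ord(P_i-P_j)\geq0$. If $C\neq0$, then $h_i$ is
algebraic, so $a_i\in\Q$ and $\ord P_i\geq0$. Suppose that $C=0$ and $\ord P_1=-r<0$. Then
$\gamma_{12}^2=b_{12}b_{21}$ has order $-2r-2$, while $\ord\p_1\p_2L\geq-r-2$. This contradicts \eqref{eq:C2d}. So
$s^{-a_i}h_i$ is always a unit, and
\begin{equation}\label{eq:b}
sb_{i1}\to a_i,\qquad sb_{i2}\to-a_i,\qquad \ord b_{ik}\geq0,\qquad s^2\gamma_{12}^2\to-a_1a_2 .
\end{equation}

Write $\omega=\dd(Q+c_0\log s)$ with $Q$ a Puiseux series. As $\gamma_{12}^2=-\p_1\p_2(Q+c_0\log s)$ has order
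$\geq-2$, we have $\ord Q\geq0$. Hence $\gamma_{1k}^2=-\p_1\p_kQ$ and $\gamma_{2k}^2=-\p_2\p_kQ$ have order $>-1$.

{\it Case $a_1a_2=0$.} All $a_i$ are rational. The coefficients of the system \eqref{eq:psi} in the direction
$\p_s$ have order $>-1$. Its solutions are therefore bounded, so $a_i\geq0$. The coefficient of $s^{-2}$ in
\eqref{eq:C2d} gives $\sum a_i=0$. Thus all $a_i$ vanish, and we put $\nu=0$.

{\it Case $a_1a_2\neq0$.} The ratio $h_2^2/h_1^2=b_{12}/b_{21}$ has a finite nonzero limit, so $a_1=a_2=:a$. If
$a_k\neq0$, then
\[ s\,\p_1\log\gamma_{2k}=s\,\frac{\gamma_{12}\gamma_{1k}}{\gamma_{2k}}=s\,\frac{b_{12}b_{k1}}{b_{k2}}\to a . \]
It follows that $a=\ord\gamma_{2k}>-\frac12$, and $b_{k2}=\gamma_{2k}h_2/h_k$ gives $a_k=2a+1$. Let $m$ be the
number of $k\geq3$ with $a_k\neq0$. We have $s^2\p_1\p_2L\to\sum a_i$ and $\gamma_{12}h_1h_2=b_{12}h_1^2$. So
\eqref{eq:C2d} shows that $Csh_1^2$ has a finite limit, and
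\begin{equation}\label{eq:exp}
12a^2+2a+m(2a+1)=48a\lim Csh_1^2 .
\end{equation}
If $m>0$, then $a>-\frac12$. The right side is then zero and the left side is at least $12a^2+4a+1>0$. Hence
$m=0$. If the limit in \eqref{eq:exp} is zero, then $a=-\frac16$. If it is not, then $C\neq0$, $a=-\frac12$ and
$-24Csh_1^2\to2$. We put $\nu=-a$.

This proves (i). Integrating $\p_s\log q=-24Ch_1^2$ gives (iii). For (ii), note that
$\gamma_{ik}/(h_ih_k)=b_{ik}/h_k^2$ is bounded for $i\neq k$. If $\nu=0$, then $\gamma_{1k}$ and $\gamma_{2k}$ are
therefore bounded. By \eqref{eq:gamma}, so is $\p_s(s\gamma_{12})$. Since $s\gamma_{12}\to0$, the function
$\gamma_{12}$ is bounded.

For (iv), equation \eqref{eq:psi} is equivalent to
\begin{equation}\label{eq:xi}
\p_j\xi_i=b_{ij}(\xi_j-\xi_i)\quad(j\neq i),\qquad e\xi_i=0 .
\end{equation}
By \eqref{eq:b} and (i), there is $\epsilon>0$ such that
\[ \p_s\xi=\Big(\frac\nu sJ+O(|s|^{\epsilon-1})\Big)\xi,\qquad J\xi=(\xi_1-\xi_2,\ \xi_2-\xi_1,\ 0,\dots,0). \]
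The matrix $J$ is symmetric and positive semidefinite, and the error term is integrable along rays. Gronwall's
inequality for the Hermitian norm shows that $\xi$ is bounded as $|s|$ decreases. If $\nu>0$, take $\epsilon<2\nu$.
Then $\p_s\big(s^{-2\nu}(\xi_1-\xi_2)\big)=O(|s|^{\epsilon-1-2\nu})$, so $\xi_1-\xi_2=O(|s|^\epsilon)$. $\Box$

\subsection{Positivity of the Gram matrix}

The first two paths of a distinguished system lead to a wall: move their endpoints together along the paths.
Every wall arises in this way.

\begin{lem}\label{lem:entries}
If this wall has exponent $\nu$, then $(\alpha_1,\alpha_2)^2=4\sin^2\pi\nu$. Hence the Gram matrix of every
distinguished tuple has entries in $\{0,\pm1,\pm2\}$.
\end{lem}
{\bf Proof}:
In \eqref{eq:Fuchs} put $\lambda=u_2+sz$, and $\varphi_k=s^{1/2}\tilde\varphi_k$ for $k\geq3$. By
Lemma~\ref{lem:wall}, $s^{1/2}V_{1k}$ and $s^{1/2}V_{2k}$ tend to $0$, and $V_{kl}$ is bounded for $k,l\geq3$. So on
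the circle $|z|=2$ the system converges uniformly to
\[ \begin{pmatrix}1-z&0\\0&-z\end{pmatrix}\p_z\begin{pmatrix}\varphi_1\\ \varphi_2\end{pmatrix}
=\big(\tfrac12+V_0\big)\begin{pmatrix}\varphi_1\\ \varphi_2\end{pmatrix},\qquad \p_z\tilde\varphi_k=0, \]
where $V_0$ has eigenvalues $\pm\nu$. The exponents at $z=\infty$ show that the limit monodromy along the circle has
trace $N-2-2\cos2\pi\nu$. Before the limit the trace is
$\tr R_{\alpha_1}R_{\alpha_2}=N-4+(\alpha_1,\alpha_2)^2$, which is independent of $s$. This gives the formula. Any
two members of a tuple can be brought to the front, so the last assertion follows. $\Box$

\medskip
A {\it twist} in $P_n$ is an element conjugate, in the full braid group, to a power of $\sigma_1^2$.

\begin{lem}\label{lem:transfer}
Let $\Gamma'\subset P_n$ have finite index. If a homomorphism $\ell:\Gamma'\to(\C,+)$ vanishes on the twists in
$\Gamma'$, then it vanishes on the powers of $\Delta^2$ in $\Gamma'$.
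\end{lem}
{\bf Proof}:
Let $\tilde\ell:P_n\to\C$ be the transfer of $\ell$. Each $\tilde\ell(g)$ is a sum of values of $\ell$ on conjugates
of powers of $g$. Since twists generate $P_n$, we get $\tilde\ell=0$. For central $g\in\Gamma'$ we have
$\tilde\ell(g)=[P_n:\Gamma']\,\ell(g)$. $\Box$

\medskip
Suppose that a pure braid $g$ preserves the Gram matrix of the basis $(\delta_i)$ of $\Lambda$. Let $\rho(g)$ be the
isometry of $\Lambda$ taking this basis to its transform. Hurwitz moves commute with isometries, so $\rho$ is a
representation of the stabilizer of the Gram matrix, with braids acting on the right. It commutes with $c$, and
$\rho(\Delta^2)=-c$. For a twist $g=k\sigma_1^{2m}k^{-1}$ in the stabilizer, let $(\delta_i')$ be the transform of
the basis by $k$. Then
\begin{equation}\label{eq:twist}
\rho(g)\delta_i'=(-R_{\delta_1'}R_{\delta_2'})^m\delta_i'\quad(i=1,2),\qquad \rho(g)\delta_i'=\delta_i'\quad(i\geq3).
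\end{equation}

\begin{lem}\label{lem:psd}
The matrix $A$ is positive semidefinite, and all eigenvalues $\mu$ of $V$ are real.
\end{lem}
{\bf Proof}:
By Lemma~\ref{lem:entries}, the stabilizer $\Gamma'$ of $A$ has finite index in $P_N$. Fix a generalized eigenspace
of $c$ in $\Lambda\otimes\C$, and let $\ell(g)$ be $\log|\det\rho(g)|$ on this space. In \eqref{eq:twist} we have
$|(\delta_1',\delta_2')|\leq2$, so all eigenvalues of a twist have modulus 1. By Lemma~\ref{lem:transfer},
$\ell(\Delta^2)=0$. Thus the eigenvalues of $c$ have modulus 1, and the $\mu$ are real. Since $c$ is a real matrix,
$\det A=\det(1-c)\geq0$.

The argument applies to every subtuple, because its Hurwitz moves are Hurwitz moves of the whole tuple once it is
brought to the front. So all principal minors of $A$ are nonnegative. $\Box$

\medskip
The passage from eigenvalues of modulus 1 to principal minors also appears in \cite{W}.

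\subsection{The spectrum}

\begin{lem}\label{lem:degree}
Let $f\not\equiv0$ be holomorphic on $X$, with $Ef=\kappa f$. Assume that $\Gamma$ multiplies $f$ by constants and that
$f$ is bounded at every wall. Then ${\rm Re}\,\kappa\geq0$. If $f\to0$ at some wall, then ${\rm Re}\,\kappa>0$.
\end{lem}
{\bf Proof}:
Let $\tilde f$ be the product of the translates of $f$ by representatives of $P_N/\Gamma$. Then $P_N$ multiplies
$\tilde f$ by constants. The group $H_1(\Conf,\Z)$ is free on the loops around the hyperplanes, so
\[ \tilde f=f_0\prod_{i<j}(u_i-u_j)^{c_{ij}},\qquad 0\leq{\rm Re}\,c_{ij}<1, \]
with $f_0$ single-valued on $\Conf$. At the walls $f_0=o(1/s)$. Hence $f_0$ extends across the general points of the
hyperplanes, and then to $\C^N$. Being homogeneous, it is a polynomial. Thus
$[P_N:\Gamma]\,{\rm Re}\,\kappa=\deg f_0+\sum{\rm Re}\,c_{ij}\geq0$. If equality holds, then $f_0$ is constant and
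all ${\rm Re}\,c_{ij}$ vanish, so $\tilde f$ tends to $0$ at no wall. $\Box$

\begin{lem}\label{lem:spec}
\begin{itemize}
\item[\rm(i)] Either $d<1$ and $C=0$, or $d=1$, $C\neq0$ and $\chi>0$.
\item[\rm(ii)] No distinguished tuple splits into two nonempty orthogonal parts.
\item[\rm(iii)] All $\mu$ satisfy $|\mu|\leq d/2$, and the eigenvalues $\pm d/2$ have algebraic multiplicity one.
\end{itemize}
\end{lem}
{\bf Proof}:
(i) By Lemma~\ref{lem:psd} and \eqref{eq:var}, $d$ and $\chi$ are real. If $d\neq1$, then $C=0$ and $\nu\leq\frac16$
at every wall. The function $f=Et=\sum u_ih_i^2$ has degree $1-d$ and satisfies $\p_if=(1-d)h_i^2$. So it is nonzero
and bounded at the walls, and Lemma~\ref{lem:degree} gives $d<1$.

If $d=1$, then $c$ has the eigenvalue 1, so $\det A=0$. The reflections act on the quotient of $\Lambda$ by its
radical, a positive definite lattice of rank less than $N$. By (W1), some distinguished tuple has
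$(\alpha_1,\alpha_2)=\pm2$. So some wall has $\nu=\frac12$, and $C\neq0$. Lemma~\ref{lem:degree} applied to $q$ gives
$\chi>0$.

(ii) Call $i$ and $j$ {\it linked} if some wall with labels $i,j$ has $\nu>0$. Suppose that $i\neq j$ are not linked.
By Lemma~\ref{lem:wall}, the nonzero function $\gamma_{ij}/(h_ih_j)$ is bounded at all walls. It tends to $0$ at every
wall with $\nu=\frac12$ that has $i$ as a label. Its degree is $d-1$. By Lemma~\ref{lem:degree}, $d=1$ and there is no
such wall.

Thus for $d<1$ all pairs are linked. For $d=1$, a label of a wall with $\nu=\frac12$ is linked to every other index.
In both cases the graph of linked pairs is connected. An orthogonal splitting of a tuple persists under Hurwitz
moves, with the same partition of the labels. By Lemma~\ref{lem:entries} it would disconnect this graph.

(iii) Let $\psi^1,\dots,\psi^m$ be a basis of the generalized $\mu$-eigenspace of $E$ on the solutions of
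\eqref{eq:psi}. This space is $\Gamma$-stable. Put $\xi^a=(\psi^a_i/h_i)_i$. For constant linear forms
$l_1,\dots,l_m$ on $\C^N$, consider
\[ f=\det\big(l_b(\xi^a)\big). \]
This function has degree $m(\mu+d/2)$, is multiplied by constants under $\Gamma$, and is bounded at the walls. It is
nonzero for suitable $l_b$. Hence $\mu\geq-d/2$.

Now let $\mu=-d/2$, let $i,j$ be linked, and take $l_1(\xi)=\xi_i-\xi_j$. Then $f$ has degree $0$ and tends to $0$ at a
wall. So $f\equiv0$ for all $l_2,\dots,l_m$. As the $\xi^a$ are independent at each point, $\xi_i^a=\xi_j^a$ for all
$a$. By connectedness all entries of $\xi^a$ coincide, and by \eqref{eq:xi} they are constant. Thus $m=1$. The rest
follows from the skew-symmetry of $V$. $\Box$

\subsection{Determination of the Gram matrix}\label{sec:gram}

Let $w$ be an operator with eigenvalues $e^{2\pi\sqrt{-1}\theta}$, $0\leq\theta\leq1$. Put
\[ \Xi(w)=\sum(6\theta^2-6\theta+1)=\sum\Big(6\big(\theta-\tfrac12\big)^2-\tfrac12\Big). \]
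This depends only on the characteristic polynomial, and is additive over its factors. Direct summation and M\"obius
inversion give
\[ \Xi(x^m-1)=\frac1m,\qquad \Xi(x^m+1)=-\frac1{2m},\qquad
\Xi(\Phi_m)=\frac1m\prod_{p\mid m,\ p\ {\rm prime}}(1-p), \]
where $\Phi_m$ is the cyclotomic polynomial. By Lemma~\ref{lem:spec}, all $\mu+\frac12$ lie in $[0,1]$. So
\eqref{eq:var} reads
\begin{equation}\label{eq:Xi}
\Xi(c)=-N\,\frac{1-d}2+\chi .
\end{equation}

\begin{lem}\label{lem:lattice}
Let $\beta_1,\dots,\beta_n$ be roots forming a basis of an irreducible ADE root lattice $Q$, and let
$w=R_{\beta_1}\cdots R_{\beta_n}$. Let $m$ be the largest order of an eigenvalue of $w$.
\begin{itemize}
\item[\rm(i)] If $Q=A_n$, or if $\Xi(w)=-n/m$, then $w$ is a Coxeter element.
\item[\rm(ii)] Every nonzero $\varpi$ in the dual lattice satisfies $\Xi(w)+|\varpi|^2\geq0$. Equality forces $Q=A_n$,
with $\pm\varpi$ the projection of a coordinate vector of $\Z^{n+1}$.
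\end{itemize}
\end{lem}
{\bf Proof}:
The number $\det(1-w)$ is the discriminant of $Q$.

For $A_n$, the permutation $w$ has no fixed vector in $Q$, so it is an $(n+1)$-cycle. Then $\Xi(w)=-n/(n+1)$. The
minimal norm of the dual lattice is $n/(n+1)$, attained exactly at the vectors described in (ii).

For $D_n$, $n\geq4$, the equation $\det(1-w)=4$ shows that the signed permutation $w$ consists of two negative cycles.
Let their lengths be $k\geq l$. Then $m=2k$ and $\Xi(w)=-n/(2kl)>-1$. The equation $\Xi(w)=-n/m$ gives $l=1$, so
$m=h_W$ and (W3) applies. The dual lattice has minimal norm 1.

For $E_6,E_7,E_8$ the discriminants are $3,2,1$. Recall that, for $k>1$, $\Phi_k(1)=p$ if $k$ is a power of a prime $p$,
and $\Phi_k(1)=1$ otherwise. So the characteristic polynomial has one factor of prime power index for $E_6$ and $E_7$,
and none for $E_8$. All other possible factors have $\Xi>0$, except for $\Phi_{30}$, which has degree 8 and
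$\Xi=-4/15$. Thus $\Xi(w)>-1$, while $|\varpi|^2\geq4/3$. This proves (ii).

For (i) in type $E$, (W3) gives $\Xi(w)\leq-n/h_W$. The values needed are
\[ \begin{array}{c|cccccccc}
k&2&3&9&6&10&12&14&18\\ \hline
\Xi(\Phi_k)&-1/2&-2/3&-2/9&1/3&2/5&1/6&3/7&1/9
\end{array} \]
For $E_6$, the bound $-1/2$ forces $\Phi_3\Phi_{12}$. For $E_7$, the odd degree forces a factor $\Phi_2$, and the bound
$-7/18$ forces $\Phi_2\Phi_{18}$. For $E_8$, negativity forces $\Phi_{30}$. In each case $m=h_W$. $\Box$

\begin{lem}\label{lem:finite}
If $d<1$, then the $\alpha_i$ form a basis of $\Sol$, and $c$ is a Coxeter element of an irreducible ADE root system.
Up to Hurwitz moves and signs, $A$ is determined by the eigenvalues of $V$.
\end{lem}
{\bf Proof}:
As $|\mu|<\frac12$, we have $\det A\neq0$. By Lemmas~\ref{lem:psd} and \ref{lem:spec}, $\Lambda$ is an irreducible ADE
root lattice. The smallest $\theta$ is $(1-d)/2$. It equals $1/m$, where $m$ is the largest order of an eigenvalue of
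$c$. Since $\chi=0$, equation \eqref{eq:Xi} gives $\Xi(c)=-N/m$. So $c$ is a Coxeter element by
Lemma~\ref{lem:lattice}. The rank and the Coxeter number determine the ADE type, and (W2) completes the proof. $\Box$

\medskip
For the rest of this subsection let $d=1$. Then $h$ is a solution of \eqref{eq:Fuchs} that is constant in $\lambda$.
It is monodromy invariant, hence orthogonal to all $\alpha_i$. Skew-symmetry of $V$ gives $h^Th=0$, so
$(h,h)=Et$. This is nonzero because $\chi>0$.

The $\alpha_i$ span $h^\perp$. Indeed, a solution orthogonal to all of them is entire in $\lambda$. It is
$O(|\lambda|^\epsilon)$ for every $\epsilon>0$, since $\mu\geq-\frac12$. So it is constant and lies in
$\ker(\frac12+V)=\C h$.

It follows that the radical of $\Lambda$ has rank one. Let $\delta$ generate it. The $\alpha_i$ generate a root lattice
of rank $N-1$ in $h^\perp$. By Lemma~\ref{lem:spec}(iii), the eigenvalue 1 of $c$ has multiplicity two on $\Sol$, and so
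multiplicity one on $h^\perp$. By (W1) we may take the distinguished tuple to be
\begin{equation}\label{eq:normal}
(\alpha,\alpha,\beta_1,\dots,\beta_{N-2}),
\end{equation}
where $\alpha,\beta_1,\dots,\beta_{N-2}$ is a basis of $h^\perp$. Let $\alpha^\perp$ be the component of $\alpha$
orthogonal to all $\beta_i$.

\begin{lem}\label{lem:chi}
We have $\chi=|\alpha^\perp|^2$.
\end{lem}
{\bf Proof}:
We compare the monodromy of $\log q$ with the representation $\rho$. Let $(\delta_i')$ be any basis of $\Lambda$ obtained by
Hurwitz moves and sign changes, with $(\delta_1',\delta_2')=2$. The vector $\delta_1'-\delta_2'$ is primitive and lies in
the radical, so it equals $\pm\delta$. The form $\langle\delta_1'-\delta_2',\cdot\,\rangle$ takes the value 1 on
$\delta_1',\delta_2'$ and vanishes on the other basis vectors. In particular $\langle\delta,\delta\rangle=0$, and
\[ T_a(y)=y+a\langle\delta,y\rangle\delta\qquad(a\in\Q) \]
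is a one-parameter group. The operator $R_{\delta_1'}R_{\delta_2'}$ adds $2(\delta_1'-\delta_2')$ to both $\delta_1'$ and
$\delta_2'$.

Now let $g$ be a conjugate of $\sigma_1^{2m}$ that stabilizes $A$, with $6\mid m$. By \eqref{eq:twist} and
Lemma~\ref{lem:entries}, $\rho(g)=T_{2m}$ if the corresponding wall has $\nu=\frac12$. Otherwise $\rho(g)=1$.

Take $(\delta_i)$ to be the basis corresponding to \eqref{eq:normal}, with $\delta=\delta_1-\delta_2$. Let $y$ be
$\delta_1$ minus its orthogonal projection to the span of $\delta_3,\dots,\delta_N$. Then $\langle\delta,y\rangle=1$ and
$(y,\delta_1)=(y,\delta_2)=|\alpha^\perp|^2$. So
\[ cy=R_{\delta_1}R_{\delta_2}y=y+|\alpha^\perp|^2\delta . \]
The plane $\Pi=\Q\delta+\Q y$ is the generalized 1-eigenspace of $c$, and $c$ acts on it as $T_{|\alpha^\perp|^2}$. Each
$\rho(g)$ preserves $\Pi$ and acts by signs on $\Z\delta$ and on $\Pi/\Q\delta$. On a subgroup $\Gamma'\subset\Gamma$ of
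finite index we therefore have $\rho(g)|_\Pi=T_{\ell(g)}|_\Pi$ for a homomorphism $\ell$.

Let $2\pi\sqrt{-1}\,\ell'(g)$ be the increment of $\log q$ along $g\in\Gamma'$. A conjugate of $\sigma_1^2$ is a small loop
around the corresponding wall, and $\Delta^2$ is the full rotation of $u$ in the same sense. We choose the sign of $\ell'$
so that this sense counts as positive. By Lemma~\ref{lem:wall}(iii), $\ell$ and $\ell'$ agree on the sixth power of each
twist in $\Gamma'$, hence on each such twist. By Lemma~\ref{lem:transfer}, they agree on $\Delta^{2m}$ for a suitable even
$m>0$. Their values there are $m|\alpha^\perp|^2$ and, since $Eq=\chi q$, $m\chi$. $\Box$

\begin{lem}\label{lem:affine}
If $d=1$, there are positive integers $o_1,o_2,o_3$ with $\sum1/o_j>1$ such that the eigenvalues of $V$ are
\begin{equation}\label{eq:specorb}
\pm\frac12\quad\mbox{and}\quad\frac k{o_j}-\frac12\qquad(1\leq j\leq3,\ 1\leq k<o_j).
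\end{equation}
Up to Hurwitz moves and signs, $A$ is determined by these eigenvalues.
\end{lem}
{\bf Proof}:
The $\beta_i$ in \eqref{eq:normal} split into bases of mutually orthogonal irreducible root lattices $Q_j$. After Hurwitz
moves these bases occupy consecutive positions. Let $w_j$ be the product of the reflections in the $j$-th basis, and
$\varpi_j$ the projection of $\alpha$ to the span of $Q_j$. Then $\varpi_j$ lies in the dual lattice, and it is nonzero by
Lemma~\ref{lem:spec}(ii). Equation \eqref{eq:Xi} and Lemma~\ref{lem:chi} give
\[ 2+\sum_j\Xi(w_j)=\chi=2-\sum_j|\varpi_j|^2 . \]
So equality holds in Lemma~\ref{lem:lattice}(ii) for every $j$. Thus $Q_j=A_{o_j-1}$ with $o_j\geq2$, and
$\chi=2-\sum(1-1/o_j)$. As $\chi>0$, there are at most three lattices $Q_j$. Adding values $o_j=1$ if necessary, we get
$\chi=\sum_{j=1}^31/o_j-1>0$ and the list \eqref{eq:specorb}.

This list determines the $o_j$ up to order: read off the largest from the smallest positive $\mu+\frac12$, remove its
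contribution, and repeat. Realize $Q_j$ in $\Z^{o_j}$ so that $\varpi_j$ is the projection of $e_1$. Number the other
coordinates so that $w_j=(1\,2)(2\,3)\cdots(o_j-1\ \,o_j)$. By (W2), Hurwitz moves and signs turn the $j$-th basis into
$e_1-e_2,\dots,e_{o_j-1}-e_{o_j}$. All entries of $A$ are now fixed by the $o_j$. $\Box$

\subsection{Reconstruction from the Gram matrix}

\begin{lem}\label{lem:unique}
Let $M$ and $M'$ be admissible, with the same charge. If they have distinguished tuples with the same Gram matrix, then
they are equivalent.
\end{lem}
{\bf Proof}:
An isotopy of the plane carries one system of paths to the other. After continuing $M'$ along it and renumbering, both
tuples are defined at the same $u$ by the same paths. By Section~\ref{sec:gram}, $\alpha_i\mapsto\alpha_i'$ extends to an
isomorphism $\Sol\to\Sol'$ that intertwines the monodromy. For $d=1$ we complete its definition by $h\mapsto h'$. This
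isomorphism is multiplication by a single-valued matrix function $g(\lambda)$.

Near $u_i$, take the vector $(u_i-\lambda)^{1/2}\alpha_i$ together with a basis of the solutions holomorphic at $u_i$.
They form a holomorphic invertible matrix. So $g$ is entire and $g(u_i)e_i=\pm e_i$. Changing the signs of the $h_i'$, we may
assume $g(u_i)e_i=e_i$. The bound $|\mu|\leq d/2$ for both systems gives $g=O(|\lambda|^{d+\epsilon})$ at infinity for
every $\epsilon>0$. If $d<1$, then $g$ is constant, so $g=1$ and $V=V'$.

If $d=1$, then $g=g_0+\lambda g_1$. The equation
\[ \p_\lambda g=(U-\lambda)^{-1}(\tfrac12+V')g-g(U-\lambda)^{-1}(\tfrac12+V) \]
gives $V'g_1=g_1(V-1)$ as $\lambda\to\infty$. So $g_1$ kills every generalized eigenspace of $V$ except that of
$\frac12$, which it maps into $\C h'$. Since $h^TV=\frac12h^T$, this means $g_1=\kappa h'h^T$ for a constant $\kappa$. The
conditions $g(u_i)e_i=e_i$ now give $g=1-\kappa h'h^T(U-\lambda)$. Every $\varphi\in\Sol$ therefore satisfies
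\[ \varphi=g\varphi+\kappa(h,\varphi)h'\in\Sol' . \]
Hence $\Sol=\Sol'$, and again $V=V'$.

As $-d/2$ is a simple eigenvalue, $h'$ is a multiple of $h$ at $u$. Uniqueness for \eqref{eq:gamma} and \eqref{eq:psi}
finishes the proof. $\Box$

\medskip
We can now prove Theorem~\ref{thm:main}. The Frobenius manifolds of ADE singularities and of $\mathbb{P}^1$ orbifolds of
ADE type are analytic and generically semisimple \cite{D1,R}. They satisfy (C1) and (C2) by \cite[Section 3]{LW1} and
\cite[Theorem 3.1]{LW2}. For a singularity with exponents $m_i$, we have $d=1-2/h_W$ and the eigenvalues of $V$ are
$m_i/h_W-\frac12$. For an orbifold, $d=1$ and the eigenvalues are \eqref{eq:specorb}. In both cases $-d/2$ is simple. So
these manifolds are irreducible, and they are admissible when $N\geq2$.

By Lemmas~\ref{lem:spec}, \ref{lem:finite} and \ref{lem:affine}, $M$ has the same eigenvalues as one of them, say $M'$. This
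is a singularity if $C=0$ and an orbifold if $C\neq0$. The same lemmas, applied to both $M$ and $M'$, show that they have
the same charge and a common Gram matrix. By Lemma~\ref{lem:unique} they are equivalent. $\Box$

\section{Proof of Theorem \ref{thm:class}}\label{sec:pfclass}

\begin{lem}\label{lem:nec}
An irreducible semisimple Frobenius manifold with $G^{(2)}=0$ satisfies (C2).
\end{lem}
{\bf Proof}:
We may assume $N\geq2$. All coefficients $G_{ij}^{(2)}$ vanish, and $\gamma_{ij}\not\equiv0$ for $i\neq j$. The
antisymmetric part of \eqref{eq:Gij} shows that $f=\phi_i/h_i^2$ does not depend on $i$. The symmetric part gives
$\phi_{ij}=0$. Substituting $\phi_i=fh_i^2$ in the definition of $\phi_{ij}$ gives $\phi_{ij}=h_i^2\,\p_jf$. Hence $f$ is
constant. $\Box$

\medskip
In each term of the formula for $G^{(2)}$ in \cite{DLZ}, all indices are connected to each other through rotation
coefficients or their derivatives. So $G^{(2)}$ is the sum of the genus-2 G-functions of the irreducible factors. The
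summands involve disjoint sets of variables and are homogeneous of degree two in the jets. Thus $G^{(2)}$ vanishes
exactly when each summand does.

If a factor has $G^{(2)}=0$, then it satisfies (d), and it satisfies (C2) by Lemma~\ref{lem:nec}. So
Theorem~\ref{thm:main} applies. Conversely, $G^{(2)}=0$ for the two families by \cite[Corollary 0.2]{LW1} and
\cite[Theorem 0.1]{LW2}. This property is preserved by equivalence, since $G^{(2)}$ is homogeneous in $h$. This proves
Theorem~\ref{thm:class}. $\Box$

\medskip\noindent
{\bf Proof of Corollary \ref{cor:crit}}:
By \eqref{eq:GO}, conditions (C1) and (C2) pass to the irreducible factors. So they imply $G^{(2)}=0$, by
Theorems~\ref{thm:main} and \ref{thm:class}. For irreducible $M$ with $N\neq12$, the same argument needs only (C2).
Conversely, an irreducible $M$ with $G^{(2)}=0$ is equivalent to a member of one of the two families, and so satisfies
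(C1) and (C2).

For the last assertion, choose nonzero constants $a_1,\dots,a_{12}$ with $\sum a_i^2=0$, and put
\[ f=\sum_ia_i^2u_i,\qquad h_i=\frac{a_i}f,\qquad\gamma_{ij}=-\frac{a_ia_j}f\quad(i\neq j). \]
These functions satisfy \eqref{eq:gamma}, \eqref{eq:psi} and $Eh=-h$. They define an irreducible Frobenius manifold of
charge 2. It is the inversion of a product of twelve copies of $A_1$ (compare \cite{Str}). We have $H_i=-a_i^2/(2f)$ and
$\p_iL=-12a_i^2/f$, so $\dd G=0$. On the other hand $O=-120f$ is not constant, and \eqref{eq:Gilead} shows that
$G^{(2)}\neq0$. $\Box$

\begin{rem}\label{rem:formal}
{\rm The first assertion of Corollary~\ref{cor:crit} also holds for formal theories with Euler field, so (C3) can be
deleted from \cite[Theorem 0.2]{LW2} without assuming convergence. Indeed, let $R$ be the $\C$-algebra generated by $u_i$,
$(u_i-u_j)^{-1}$, $\gamma_{ij}$ and $h_i^{\pm1}$ in an algebraic closure of the field of fractions of the power series
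ring. It is a finitely generated domain, stable under the $\p_i$. Each $\C$-point of $R$ is the initial value of an analytic
solution satisfying all identities valid in $R$, including (C1) and (C2). The coefficients of $G^{(2)}$ lie in $R$ and vanish
at all these points. By the Nullstellensatz they are zero.}
\end{rem}

\vspace{30pt}
\appendix
\centerline{\bf\Large Appendix}
\section{Two coefficients of the genus-2 G-function}\label{sec:G2}

The function defined in \cite{DLZ}, and reproduced in \cite[Appendix A]{LW2}, has the form
\[ G^{(2)}=\sum_iG_i^{(2)}(u,u_x)u_{xx}^i+\sum_{i\neq j}G_{ij}^{(2)}(u)\frac{(u_x^j)^3}{u_x^i}
+(\mbox{a quadratic form in }u_x). \]
Put $\phi_i=\p_iG$ and $\phi_{ij}=\phi_{ji}=\p_j\phi_i-b_{ij}\phi_i-b_{ji}\phi_j$ for $i\neq j$. Liu and Wang
\cite[Section 2.1]{LW2} observed that, for every semisimple Frobenius manifold,
\begin{equation}\label{eq:Gij}
G_{ij}^{(2)}=\frac{\gamma_{ij}\,\phi_{ij}}{240\,h_ih_j}
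+\frac{\gamma_{ij}^2}{240}\Big(\frac{\phi_i}{h_i^2}-\frac{\phi_j}{h_j^2}\Big).
\end{equation}

We need $G_i^{(2)}$ only at $u_x=(1,\dots,1)$. There $\p_x$ acts on $\gamma$ and $h$ as $e$, that is, by zero. Collecting the
remaining terms of the definition gives
\begin{align*}
5760\,G_i^{(2)}={}&-\frac{432\,H_i\,\p_ih_i}{h_i^3}+\frac{38(\p_ih_i)^2}{h_i^4}
+\sum_{k\neq i}\bigg(\frac{48\gamma_{ik}H_i}{h_ih_k}+\frac{384\gamma_{ik}H_k}{h_ih_k}
-\frac{4\gamma_{ik}\p_ih_i}{h_i^2h_k}\\
&-\frac{19\gamma_{ik}\p_kh_k}{h_ih_k^2}+\frac{15(\gamma_{ik}\p_kh_k-h_k\p_k\gamma_{ik})}{h_i^3}
+\frac{3h_k\p_i\gamma_{ik}}{h_i^3}+\frac{2\p_i\gamma_{ik}}{h_ih_k}\\
&+\frac{16\p_k\gamma_{ik}}{h_ih_k}+\frac{2\gamma_{ik}h_i\p_kh_k}{h_k^4}
-\frac{187\gamma_{ik}^2}{h_i^2}+\frac{4\gamma_{ik}^2}{h_k^2}\bigg)\\
&-\sum_{k,l}\frac{3h_k\gamma_{il}\gamma_{kl}}{h_ih_l^2}-\sum_{k,l}\frac{2h_i\gamma_{il}\gamma_{kl}}{h_kh_l^2}.
\end{align*}
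Substitute the leading terms \eqref{eq:lead}, and use $\p_kf|_D=p_k=a_k^2$ and $\sum_{k\neq i}p_k=-p_i$. Put $n=N-1$. Each of
the fifteen terms has a finite limit as $f\to0$. After summation over $k$ and $l$, these limits are $p_i/x^2$ times
\[ -216,\ 38,\ 24n,\ -192,\ -4n,\ 19,\ 0,\ -3,\ 2n,\ -16,\ 2n,\ 187,\ 4n,\ -3,\ -2n^2, \]
in the order written. Therefore
\begin{equation}\label{eq:Gilead}
\lim_{f\to0}5760\,G_i^{(2)}=-2\big((N-8)^2+44\big)\frac{p_i}{x^2}\neq0 .
\end{equation}

\end{document}
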